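# A counting proof of the Baer characterization of Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat and Vaš determined the graphs whose Leavitt path algebras are Baer rings or Baer $*$-rings, including the local and graded versions. We give a short proof from the defining relations, valid for graphs of any cardinality. Necessity of the graph condition comes from one observation: a countable Boolean algebra cannot contain every subset of an infinite set. Sufficiency reduces to linear algebra over a principal ideal domain.

## 1. Introduction

Let $E$ be an arbitrary directed graph with source and range maps $s,r$. Let $K$ be a field with an involution, possibly the identity, and let $L=L_K(E)$ be the Leavitt path algebra. The field $K$ is *positive definite* if $\sum k_i^*k_i=0$ forces every $k_i=0$.

A unital ring is *Baer* if the right annihilator of every subset is generated by an idempotent. A unital graded ring is *graded Baer* if the right annihilator of every set of homogeneous elements is generated by a homogeneous idempotent. Requiring the idempotent to be a projection ($p=p^2=p^*$) defines *Baer $*$-rings* and *graded Baer $*$-rings*. A ring $A$ has one of these four properties *locally* if every corner $qAq$ has it. Here $q$ is an idempotent, taken homogeneous in the graded cases and a projection in the $*$-cases.

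A graph is *row-finite* if each vertex emits finitely many edges. An *exit* of a path $f_1f_2\cdots$ at position $i$ is an edge $f_i'\neq f_i$ with $s(f_i')=s(f_i)$. An infinite path *ends in a sink* if some tail has no exits and no repeated vertices. It *ends in a cycle* if some tail is $ccc\cdots$ for a cycle $c$. An *isolated loop* is a connected component with one vertex and one edge.

The main theorem of Hazrat and Vaš is the following.

**Theorem A** ([7, Theorem 15]). *The following are equivalent.*

1. *$E$ is row-finite, no cycle has an exit, and every infinite path ends in a sink or a cycle.*
2. *$L$ is locally Baer.*
3. *$L$ is graded locally Baer.*

*If $K$ is positive definite, they are also equivalent to:*

4. *$L$ is a graded locally Baer $*$-ring.*

*The same equivalences hold with "locally" deleted and (1) replaced by "$E$ is finite and no cycle has an exit".*

We also prove its companion.

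**Theorem B** ([7, Theorem 16]). *Let $K$ be positive definite. Then $L$ is a locally Baer $*$-ring if and only if $E$ satisfies (1) and every cycle is an isolated loop. It is a Baer $*$-ring if and only if $E$ is finite and every cycle is an isolated loop.*

The local graph condition in [7, Theorem 16] is stated without row-finiteness, which its proof uses. This hypothesis is needed: the graph with two vertices and infinitely many edges from one to the other satisfies the condition as stated there, but fails (1).

### Previous proofs

Aranda Pino and Vaš [3] showed that finite graphs in which no cycle has an exit give Baer algebras. I know of two proofs of the full theorems.

**Hazrat and Vaš [7]** prove necessity by three separate computations: for a cycle with an exit, for an infinite emitter, and for an infinite path with infinitely many exits. Two of these split an idempotent into four parts and eliminate three of them. For sufficiency they quote a structure theorem for $L$ [1], together with its involutive and graded involutive extensions [10, 8]. They treat the resulting matrix algebras in their Lemma 14. That lemma uses heredity, graded von Neumann regularity, a graded theory of $*$-regular rings, and Small's theorem [9, Theorem 7.55] with its graded involutive analogue.

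**Ahmadi [2]** recently derived the theorems from more general results on Steinberg algebras. He passes to the boundary path groupoid and shows that the Baer condition makes its compact open sets of units extremally disconnected. He then uses convergent sequences to deduce that the groupoid is discrete. For sufficiency he decomposes the groupoid into orbits and quotes Lemma 14 of [7].

An ultragraph version, by Jubeir and van Wyk, is cited in [2]. I have not consulted it.

### What is new

The contribution is the proof.

- **Necessity is a single counting argument** (Section 3). It applies to any infinite set of pairwise incomparable paths from a vertex, whatever its shape. The algebra therefore needs no case distinction, and no groupoid or topology appears.
- **Sufficiency needs no global structure theorem** (Section 4). One minimal choice identifies each corner given by finitely many vertices. Sinks, infinite sinks and cycles are treated together, and no infinite matrices or shifted gradings occur.
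- **The graded $*$-statement is a dimension count** in degree zero. No theory of Rickart, hereditary or regular rings is used.

The outside results we use are Cantor's theorem, König's lemma, and textbook facts about principal ideal domains (PIDs). No theorem about Leavitt path algebras or Baer rings is assumed.

Playing countability against the Baer condition is an old idea. Rangaswamy [11] proved that countable regular Baer rings are semisimple Artinian; see also [4]. Here $L$ need be neither countable nor regular, so we count sets of paths rather than ring elements. Lemma 3 is a finite, local form of the structure theorem of [1], and our thin vertices are the line points and Laurent vertices of [6]. Lemma 1 collects standard facts (compare [5, 7]), which we prove for completeness.

## 2. Preliminaries

The $K$-algebra $L$ is generated by the vertices, which are orthogonal idempotents, and by elements $f,f^*$ for each edge $f$. The relations are
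$$s(f)f=f=fr(f),\qquad r(f)f^*=f^*=f^*s(f),\qquad f^*f'=\delta_{f,f'}\,r(f),$$
and
$$v=\sum_{s(f)=v}ff^*\quad\text{whenever }0<|s^{-1}(v)|<\infty. \tag{CK}$$
It is $\mathbb Z$-graded by $\deg v=0$, $\deg f=1$, $\deg f^*=-1$. Its involution acts on scalars as in $K$, fixes the vertices, and exchanges $f$ and $f^*$.

Paths are finite unless stated otherwise, and vertices are paths of length $0$. Two paths are *comparable* if one is a prefix of the other. An *antichain* is a set of pairwise incomparable paths. The relations give
$$\alpha^*\alpha=r(\alpha),\qquad \alpha^*\beta=0\ \text{ if $\alpha,\beta$ are incomparable.}$$
A *monomial* is an element $\mu\nu^*$, where $\mu,\nu$ are paths with $r(\mu)=r(\nu)$. By these rules, a product of monomials is a monomial or zero. Hence the monomials span $L$, and every element lies in $uLu$ for some finite sum $u$ of distinct vertices.

Every vertex is nonzero in $L$. To see this, take the vector space whose basis consists of the infinite paths and the finite paths whose range emits no edge. Let $v$ fix the basis paths starting at $v$, let $f$ prepend $f$, and let $f^*$ delete an initial $f$. Each acts as zero on the basis paths to which its rule does not apply. The relations hold, and every vertex starts a basis path. It follows also that $L$ is unital exactly when $E$ has finitely many vertices.

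An element $e$ is an idempotent generator of a right ideal $I$ exactly when $e\in I$ and $ey=y$ for all $y\in I$. We use this criterion throughout. All annihilators are right annihilators.

**Lemma 1.**

(a) *A unital ring has one of the four Baer properties if and only if it has that property locally.*

(b) *A graded ring that is Baer is graded Baer.*

(c) *If $R$ is a commutative PID, then $M_n(R)$ is Baer.*

(d) *Let $B$ be a finite-dimensional $*$-algebra in which $x^*x=0$ implies $x=0$. For every idempotent $e\in B$ there is a projection $p\in B$ with $ep=p$ and $pe=e$. In particular, $e$ and $p$ generate the same right ideal in any ring containing $B$.*

*Proof.* (a) One direction is the case $q=1$. For the other, let $X\subseteq qAq$, and let $e$ generate the annihilator of $X\cup\{1-q\}$ in $A$. Then $qe=e$, so $eq\in qAq$, and $Xeq=0$. If $y\in qAq$ and $Xy=0$, then $eqy=ey=y$. Thus $eq$ generates the annihilator of $X$ in $qAq$. It is homogeneous if $e$ and $q$ are. If $e$ and $q$ are projections, so is $eq=(qe)^*=e$.

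(b) Let $e$ generate the annihilator $I$ of a set of homogeneous elements. Then $I$ contains the homogeneous components of its elements, including the degree-zero component $e_0$ of $e$. For homogeneous $y\in I$, comparing degrees in $ey=y$ gives $e_0y=y$. So $e_0$ generates $I$.

(c) For $X\subseteq M_n(R)$, let $N=\{\xi\in R^n:X\xi=0\}$. The module $R^n/N$ is finitely generated and torsion-free, hence free. So $N$ is the image of an idempotent matrix $e$. Now $Xy=0$ if and only if the columns of $y$ lie in $N$, that is, if and only if $ey=y$.

(d) The linear map $eB\to e^*B$, $y\mapsto e^*y$, is injective, because $y^*y=y^*(e^*y)$ for $y\in eB$. By symmetry $e^*B$ also embeds in $eB$, so the map is bijective. Choose $p\in eB$ with $e^*p=e^*$. Then $p^*e=e$, and so $p^*p=p^*ep=ep=p$. Thus $p$ is a projection and $pe=e$. ∎

## 3. Necessity

**Proposition 2.** *If $vLv$ is graded Baer for every vertex $v$, then $E$ satisfies (1).*

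*Proof.* We first show that no infinite antichain has a common source.

Suppose $P$ is a countably infinite antichain of paths starting at $v$. For any path $\mu$, let $P_\mu$ be the set of members of $P$ that have $\mu$ as a prefix. Only countably many $P_\mu$ are nonempty, so these sets generate a countable Boolean algebra $\mathcal B$ of subsets of $P$. It contains all finite subsets, since $P_\alpha=\{\alpha\}$ for $\alpha\in P$. By Cantor's theorem, there is a set $S\subseteq P$ with $S\notin\mathcal B$.

Let $e$ be a homogeneous idempotent generating the annihilator of $\{\alpha\alpha^*:\alpha\in S\}$ in $vLv$. If $\alpha\in S$, then $\alpha^*e=\alpha^*(\alpha\alpha^*e)=0$. If $\alpha\in P\setminus S$, then $\alpha\alpha^*$ lies in the annihilator, so $e\alpha=\alpha$ and $\alpha^*e\alpha=r(\alpha)\neq0$. Therefore
$$S=\{\alpha\in P:\alpha^*e\alpha=0\}.$$

A homogeneous idempotent has degree zero, so $e=\sum_{i=1}^m k_i\mu_i\nu_i^*$ with $|\mu_i|=|\nu_i|$. Set aside the finitely many $\alpha\in P$ that are prefixes of some $\mu_i$ or $\nu_i$. For any other $\alpha\in P$, the product $\alpha^*\mu_i\nu_i^*\alpha$ vanishes unless both $\mu_i$ and $\nu_i$ are prefixes of $\alpha$. In that case $\mu_i=\nu_i$ and the product is $r(\alpha)$. Hence
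$$\alpha^*e\alpha=\Big(\sum_{i\,:\ \alpha\in P_{\mu_i}\cap P_{\nu_i}}k_i\Big)\,r(\alpha).$$
So, outside a finite set, membership in $S$ is determined by membership in the finitely many sets $P_{\mu_i},P_{\nu_i}$. This gives $S\in\mathcal B$, a contradiction.

We now read off (1). The edges leaving a vertex form an antichain, so $E$ is row-finite. If an infinite path $f_1f_2\cdots$ had exits $f_i'$ at infinitely many positions $i$, the paths $f_1\cdots f_{i-1}f_i'$ would form an infinite antichain. So every infinite path has a tail without exits. Applied to $ccc\cdots$, this shows that no cycle $c$ has an exit. Finally, a tail without exits either repeats no vertex or eventually runs around a cycle forever. ∎

## 4. Sufficiency and the proof of Theorem A

Call a vertex $w$ *thin* if every vertex reachable from $w$, including $w$ itself, emits at most one edge. Vertices reachable from a thin vertex are thin. Any two paths starting at a thin vertex $w$ are comparable, and (CK) gives $\mu\mu^*=w$ for each such path $\mu$.

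**Lemma 3.**

(a) *If $w$ is thin, the monomials in $wLw$ form a group $G_w$ with $g^{-1}=g^*$, and $\deg:G_w\to\mathbb Z$ is injective. The ring $wLw$ is the group algebra $K[G_w]$. So it is isomorphic to $K$ or $K[t,t^{-1}]$, and is a PID.*

(b) *Assume (1), and let $u$ be the sum of a finite set $U$ of vertices. There is a finite antichain $P$ of paths with thin ranges such that $x\mapsto(\alpha^*x\beta)_{\alpha,\beta\in P}$ is a $*$-isomorphism*
$$uLu\;\cong\;\prod_{w\in r(P)}M_{n_w}(wLw).$$
*Here $n_w$ is the number of members of $P$ ending at $w$, and matrices carry the $*$-transpose.*

*Proof.* (a) A monomial $g=\mu\nu^*$ in $wLw$ satisfies $gg^*=\mu\mu^*=w$ and $g^*g=\nu\nu^*=w$. A product of two such monomials is invertible in $wLw$, hence nonzero, hence a monomial. So $G_w$ is a group. If $\deg g=0$, the comparable paths $\mu,\nu$ are equal and $g=w$. Thus the homomorphism $\deg$ is injective. The elements of $G_w$ span $wLw$ and have distinct degrees, so they form a basis.

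(b) By (1), every infinite path reaches a thin vertex. For each $v\in U$, the paths from $v$ with non-thin range therefore form a finitely branching tree (possibly empty) with no infinite branch. By König's lemma, there is an $n$ such that every path of length $n$ from $U$ has thin range.

Let $P$ consist of these paths of length $n$, together with the shorter paths from $U$ whose range emits no edge. Then $P$ is a finite antichain of paths from $U$ with thin ranges, and $n$ rounds of (CK) give
$$u=\sum_{\alpha\in P}\alpha\alpha^*.$$
Among all antichains with these properties, choose $P$ with the fewest distinct ranges.

We claim that $wLw'=0$ for distinct $w,w'\in r(P)$. Otherwise there are paths $\mu$ from $w$ and $\nu$ from $w'$ with a common range. Append $\mu$ to the members of $P$ ending at $w$, and append $\nu$ to those ending at $w'$. The result is an antichain with thin ranges. No term $\alpha\alpha^*$ has changed, since $\mu\mu^*=w$ and $\nu\nu^*=w'$. But there are fewer distinct ranges, a contradiction.

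Since $\alpha^*x\beta\in r(\alpha)Lr(\beta)$, the matrix $(\alpha^*x\beta)$ is block diagonal, with the stated blocks. The map preserves $*$, and it is multiplicative because $\sum\alpha\alpha^*=u$. As $\alpha^*\beta=\delta_{\alpha,\beta}\,r(\alpha)$ on $P$, its inverse is $(x_{\alpha\beta})\mapsto\sum\alpha x_{\alpha\beta}\beta^*$. ∎

**Proof of Theorem A.**

*(1) ⇒ (2).* Annihilators in a finite product are computed factor by factor. So each $uLu$ is Baer, by Lemmas 3 and 1(c). Every corner of $L$ is a corner of some $uLu$, and is therefore Baer by Lemma 1(a).

*(2) ⇒ (3).* Apply Lemma 1(b) to each corner given by a homogeneous idempotent.

*(3) ⇒ (1) and (4) ⇒ (1).* Vertices are homogeneous projections, so Proposition 2 applies.

*(1) ⇒ (4), for positive definite $K$.* Let $q$ be a homogeneous projection. Choose $u$ with $q\in uLu$, and take $P$ as in Lemma 3(b). Let $B$ be the degree-zero part of $qLq$.

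For $x\in B$, the entry $\alpha^*x\beta$ is homogeneous of degree $|\beta|-|\alpha|$. If it is nonzero, it equals $k_{\alpha\beta}g$, where $k_{\alpha\beta}\in K$ and $g$ is the unique element of $G_{r(\beta)}$ of that degree. Put $k_{\alpha\beta}=0$ for the zero entries. It follows that $\dim_K B\le|P|^2$ and
$$\beta^*x^*x\beta=\sum_{\alpha\in P}(\alpha^*x\beta)^*(\alpha^*x\beta)=\Big(\sum_{\alpha\in P}k_{\alpha\beta}^*k_{\alpha\beta}\Big)r(\beta).$$
By positive definiteness, $x^*x=0$ implies $x=0$.

We already know that (3) holds, so the annihilator in $qLq$ of any set of homogeneous elements is generated by an idempotent of $B$. Lemma 1(d) replaces this idempotent by a projection of $B$.

*The statements without "locally".* By Lemma 1(a), $L$ has one of the four properties exactly when it has that property locally and $E$ has finitely many vertices. For such a graph, (1) says precisely that $E$ is finite and no cycle has an exit. Indeed, in a finite graph of this kind, every infinite path enters a cycle and cannot leave it. ∎

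## 5. Proof of Theorem B

By the last paragraph, it is enough to prove the local statement.

Suppose that (1) holds and every cycle is an isolated loop. Consider a factor $M_{n_w}(wLw)$ in Lemma 3(b).

- If $G_w$ is trivial, the factor is $M_{n_w}(K)$. Since $K$ is positive definite, this is a Baer $*$-ring by Lemma 1(c) and (d).
- Otherwise two distinct comparable paths from $w$ have the same range, so $w$ reaches a cycle. Hence $w$ is the vertex of an isolated loop. All paths ending at $w$ are then comparable, so $n_w=1$. The factor is a domain, and its annihilators are generated by $0$ or $1$.

Thus every $uLu$ is a Baer $*$-ring, and $L$ is a locally Baer $*$-ring by Lemma 1(a).

Conversely, let $L$ be a locally Baer $*$-ring. Then (1) holds, by Lemma 1(b) and Proposition 2. Suppose that some cycle is not an isolated loop. Since it has no exit, there is an edge $f$ whose range $w$ lies on the cycle and whose source $v$ differs from $w$. (Take an edge of the cycle if its length exceeds one, and another edge entering it otherwise.) Let $c$ be the cycle based at the thin vertex $w$, and put
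$$A=(v+w)L(v+w),\qquad e=w+f(w+c).$$
This is the test element of [7, Lemma 14(4)], transposed and written inside $L$. We have $ew=e$ and $we=w$, so $e^2=e$. Also
$$e^*e=w+(w+c^*)(w+c)=3w+c+c^*.$$

The right ideal $eA$ is the annihilator of $v+w-e$ in $A$, so it is generated by a projection $p$. Then $pe=e$ and $p=ep$, and taking adjoints gives $p=pe^*$. Therefore
$$w=we=wpe=wp\,e^*e=(wpw)(3w+c+c^*).$$
So $3w+c+c^*$ is a unit of $wLw=K[G_w]\cong K[t,t^{-1}]$. But a unit of a Laurent polynomial ring has only one nonzero term, and this element has at least two. This contradiction completes the proof. ∎
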